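\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathsf E}
\newcommand{\cH}{\check H}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\pair}[2]{\big\langle #1,\,#2\big\rangle}
\newcommand{\sas}{S$\alpha$S}

\begin{document}

\title{Local nondeterminism of the real harmonizable multifractional stable process: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The theorem of Dozzi and Shevchenko on local nondeterminism of the real harmonizable multifractional stable process is derived from Parseval's identity for indicators of intervals and H\"older's inequality. The joint continuity and H\"older regularity of the local time are recovered as a consequence.
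\end{abstract}

\section*{Introduction}

Fractional Brownian motion is the standard model of a rough signal with dependent increments. To accommodate heavy tails, one replaces the Gaussian noise in its spectral representation by a stable noise. To accommodate a roughness that changes with time, one replaces the Hurst parameter by a function $H(t)$. Together, these changes give the \emph{real harmonizable multifractional stable process} (rhmsp) of Dozzi and Shevchenko \cite{DS}. Their main result \cite[Theorem 3.3]{DS} is that this process is locally nondeterministic, which implies that it has a jointly continuous local time.

Local nondeterminism goes back to Berman \cite{Berman} in the Gaussian case and to Nolan \cite{Nolan} in the stable case. For a constant Hurst parameter it can be proved by integrating the spectral kernel against a suitable test function. This was done by Pitt \cite[Lemma 7.1]{Pitt} for fractional Brownian motion. Harmonizable fractional stable fields were treated by Fourier methods in \cite{Nolan} for stability index $\alpha\ge1$, and by Ayache and Xiao \cite{AX} for all $\alpha\in(0,2)$. For a variable Hurst parameter, see \cite{BDG06,BDG08}, and also the wavelet proof of Ayache, Shieh and Xiao \cite{ASX} for harmonizable multifractional Brownian fields.

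The only earlier proof for the rhmsp that we know of is the one in \cite{DS}. It introduces an auxiliary process with a modified phase, computes the $L^\alpha$ Fourier transform of its kernel by complex integration, and applies the Hausdorff--Young inequality. It then uses Nolan's equivalence between local nondeterminism and approximate independence of increments, and compares phases to return to the rhmsp.

Our proof needs none of these steps. By Parseval's identity, the kernels of the normalized increments with Hurst parameters $h$ and $1-h$ over disjoint intervals form a biorthogonal system. When the Hurst parameter varies a little, the matrix of pairings stays close to a multiple of the identity, and H\"older's inequality gives the theorem. Local nondeterminism and approximate independence of increments come from the same estimate, and the times need not be bounded away from zero.

The use of a test function is Pitt's idea. Freezing the Hurst parameter on a short interval is a standard device, which is also used in \cite{DS}. For $\alpha=2$, the pairing of $h$ with $1-h$ is the familiar duality between the homogeneous Sobolev spaces of orders $1/2-h$ and $h-1/2$; Norros and Saksman \cite{NS}, for example, apply it to fractional Brownian motion. What we add is the choice of the increments with parameter $1-H(t)$ as test functions, which lets a single error estimate handle the variation of $H$.

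Section 1 fixes the notation. Section 2 defines the process and gives two elementary upper estimates. Section 3 contains the proof of local nondeterminism and states its consequence for local times. The classical moment argument behind that consequence is written out in the Appendix, on which the main theorem does not depend.

\section{Pre-requisites}

\subsection{Stable integrals}

Fix $\alpha\in(1,2)$ and put $\beta=\alpha/(\alpha-1)$. For a symmetric $\alpha$-stable (\sas) random variable $\xi$, the number $\norm{\xi}_\alpha$ is defined by
$$
\E\, e^{iu\xi}=\exp\big(-|u|^\alpha\norm{\xi}_\alpha^\alpha\big),\qquad u\in\R.
$$
We work with the dilation invariant measure $dx/|x|$ on $\R\setminus\{0\}$, and write
$$
|f|_p=\Big(\int_\R|f(x)|^p\,\frac{dx}{|x|}\Big)^{1/p},\qquad
\pair{f}{g}=\int_\R f(x)\overline{g(x)}\,\frac{dx}{|x|}.
$$
H\"older's inequality reads $|\langle f,g\rangle|\le|f|_\alpha|g|_\beta$.

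Let $M$ be a rotationally invariant complex \sas\ random measure on $\R$ with Lebesgue control measure, independently scattered on $[0,\infty)$ and such that $M(-dx)=\overline{M(dx)}$; see \cite[Chapter 6]{ST}. If $f(-x)=\overline{f(x)}$ and $|f|_\alpha<\infty$, then
\begin{equation}\label{isometry}
\xi=\int_\R f(x)\,|x|^{-1/\alpha}M(dx)
\quad\text{is real \sas, and}\quad \norm{\xi}_\alpha=|f|_\alpha .
\end{equation}
We call $f$ the \emph{kernel} of $\xi$. The map $f\mapsto\xi$ is linear over $\R$. A different normalization of $M$ would only multiply all integrals by the same constant.

\subsection{Local times}

A measurable process $X$ has a \emph{local time} $L(t,x)$ if, almost surely,
\begin{equation}\label{occupation}
\int_0^t f(X(s))\,ds=\int_\R f(x)L(t,x)\,dx
\end{equation}
for all $t\ge0$ and all continuous $f$ with compact support. H\"older exponents greater than one may occur below. As usual, for an integer $l\ge0$ and $\kappa\in(l,l+1]$, a function is called $\kappa$-H\"older continuous if it has $l$ continuous derivatives and its $l$-th derivative is H\"older continuous of order $\kappa-l$.

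\section{Definition of rhmsp and norm estimates}

Our assumptions are those of \cite{DS}. The function $H\colon[0,\infty)\to(0,1)$ satisfies $\inf H>0$ and $\cH:=\sup H<1$, and there are $A>0$ and $\gamma>\cH$ such that
\begin{equation}\label{holder}
|H(t)-H(s)|\le A|t-s|^\gamma,\qquad s,t\ge0 .
\end{equation}

\begin{definition}[\cite{DS}]
The rhmsp with Hurst function $H$ is
$$
X(t)=\int_\R\frac{e^{itx}-1}{|x|^{H(t)+1/\alpha}}\,M(dx),\qquad t\ge0 .
$$
\end{definition}

Fix a time horizon $T$, which we may assume to be at least $1$. Choose $b>0$ such that $H$ takes values in $J=[b,1-b]$. Then $1-H$ also takes values in $J$. For $h\in J$ and $s<t$ put
$$
z_t^h(x)=\frac{e^{itx}-1}{|x|^h},\qquad
g_{s,t}^h(x)=\frac{e^{itx}-e^{isx}}{(t-s)^h|x|^h}.
$$
Thus $X(t)$ has kernel $z_t^{H(t)}$, and $g_{s,t}^h$ is the kernel of a normalized increment with constant Hurst parameter $h$.

\begin{lemma}\label{bounds}
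There is a constant $K=K(\alpha,b,T)$ such that for $p\in\{\alpha,\beta\}$, $h,h'\in J$ and $0\le s<t\le T$,
$$
\big|z_s^h-z_s^{h'}\big|_p\le K|h-h'|,\qquad
\big|g_{s,t}^h\big|_p\le K,\qquad
\big|g_{s,t}^h-g_{s,t}^{h'}\big|_p\le K|h-h'| .
$$
\end{lemma}

\begin{proof}
For $r\in[0,T]$ and $h\in J$, both $z_r^h(x)$ and $\partial_hz_r^h(x)=-z_r^h(x)\log|x|$ are bounded in modulus by
$$
w(x)=2T\big(1+\big|\log|x|\big|\big)\min\big(|x|^b,|x|^{-b}\big).
$$
The number $K=\max(|w|_\alpha,|w|_\beta)$ is finite, and we get $|z_r^h|_p\le K$ and $|z_r^h-z_r^{h'}|_p\le K|h-h'|$. The bounds for $g_{s,t}^h$ follow from the case $r=1$, because $g_{s,t}^h(x)=e^{isx}z_1^h((t-s)x)$ and the measure $dx/|x|$ is dilation invariant.
\end{proof}

\begin{lemma}\label{freeze}
Let $0\le s<t\le T$. The kernel of $(X(t)-X(s))/(t-s)^{H(t)}$ is $g_{s,t}^{H(t)}+r_{s,t}$, where $r_{0,t}=0$, and $|r_{s,t}|_\alpha\le KA(t-s)^{\gamma-\cH}$ if $t-s\le1$.
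\end{lemma}

\begin{proof}
The remainder is $r_{s,t}=(t-s)^{-H(t)}\big(z_s^{H(t)}-z_s^{H(s)}\big)$. It vanishes for $s=0$, and the bound follows from Lemma~\ref{bounds} and \eqref{holder}.
\end{proof}

\section{Local nondeterminism and local times for rhmsp}

\subsection{Local nondeterminism}

Given times $t_1<\dots<t_n$, write $\Delta_1=X(t_1)$ and $\Delta_k=X(t_k)-X(t_{k-1})$ for $k\ge2$.

\begin{definition}[\cite{Nolan}]
An \sas\ process $X$ is \emph{locally nondeterministic} (LND) on an interval $\mathbf T$ if the following conditions hold.
\begin{itemize}
\item[(L1)] $\norm{X(t)}_\alpha>0$ for $t\in\mathbf T$.
\item[(L2)] $\norm{X(t)-X(s)}_\alpha>0$ whenever $s,t\in\mathbf T$ are distinct and close enough.
\item[(L3)] For each $n\ge2$ there is $C_n>0$ such that
$$
\Big\lVert X(t_n)-\sum_{k<n}u_kX(t_k)\Big\rVert_\alpha\ge C_n\norm{X(t_n)-X(t_{n-1})}_\alpha
$$
for all $t_1<\dots<t_n$ in $\mathbf T$ with $t_n-t_1$ small enough and all real $u_1,\dots,u_{n-1}$.
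\end{itemize}
It has \emph{locally approximately independent increments} if the same conditions hold with the inequality in (L3) replaced by
$$
\Big\lVert\sum_{k=1}^nv_k\Delta_k\Big\rVert_\alpha\ge C_n\sum_{k=1}^n\norm{v_k\Delta_k}_\alpha,\qquad v_1,\dots,v_n\in\R .
$$
\end{definition}

\begin{theorem}\label{main}
Let $X$ be the rhmsp. For each $n\ge1$ there is $\delta_n>0$ such that
\begin{equation}\label{key}
\Big\lVert\sum_{k=1}^nv_k\Delta_k\Big\rVert_\alpha
\ge\frac{\pi}{K}\max_k|v_k|(t_k-t_{k-1})^{H(t_k)}
\ge\frac{\pi}{2K^2}\max_k\norm{v_k\Delta_k}_\alpha
\end{equation}
whenever $0=t_0<t_1<\dots<t_n\le T$, $t_n-t_1\le\delta_n$ and $v_1,\dots,v_n\in\R$. Consequently, $X$ is LND and has locally approximately independent increments on $(0,T]$, and in particular on $[\varepsilon,T]$ for every $\varepsilon>0$.
\end{theorem}

\begin{proof}
Choose $\delta_n\in(0,1]$ so small that $\eta:=A\delta_n^{\gamma-\cH}$ satisfies $\eta\le1$ and $2nK^2\eta\le\pi$. Abbreviate
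$$
d_k=t_k-t_{k-1},\qquad h_k=H(t_k),\qquad g_k^h=g^h_{t_{k-1},t_k},\qquad r_k=r_{t_{k-1},t_k}.
$$
By Lemma~\ref{freeze}, $\Delta_k/d_k^{h_k}$ has kernel $f_k=g_k^{h_k}+r_k$, and $|r_k|_\alpha\le K\eta$. This includes $k=1$: although $d_1$ need not be small, $r_1=0$. By \eqref{holder}, $|h_j-h_k|\le\eta$ for $1\le j,k\le n$.

\emph{Step 1}. The function $(e^{it_kx}-e^{it_{k-1}x})/(ix)$ is the Fourier transform of the indicator of $(t_{k-1},t_k]$. These intervals are disjoint, so Parseval's identity gives, for every $h\in J$,
\begin{equation}\label{parseval}
\pair{g_j^h}{g_k^{1-h}}
=\frac1{d_j^{h}d_k^{1-h}}\int_\R\big(e^{it_jx}-e^{it_{j-1}x}\big)\overline{\big(e^{it_kx}-e^{it_{k-1}x}\big)}\,\frac{dx}{x^2}
=2\pi\mathbf 1_{j=k}.
\end{equation}
Taking $h=h_j$, we obtain
$$
\pair{f_j}{g_k^{1-h_k}}=2\pi\mathbf 1_{j=k}
+\pair{g_j^{h_j}}{g_k^{1-h_k}-g_k^{1-h_j}}+\pair{r_j}{g_k^{1-h_k}} .
$$
By H\"older's inequality and Lemma~\ref{bounds}, each of the last two terms has modulus at most $K^2\eta$.

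\emph{Step 2}. Put $a_j=v_jd_j^{h_j}$, so that $\sum_jv_j\Delta_j$ has kernel $\sum_ja_jf_j$. Choose $k$ for which $|a_k|$ is largest. By \eqref{isometry}, H\"older's inequality and Step 1,
$$
K\Big\lVert\sum_{j=1}^nv_j\Delta_j\Big\rVert_\alpha
\ge\Big|\sum_{j=1}^na_j\pair{f_j}{g_k^{1-h_k}}\Big|
\ge(2\pi-2nK^2\eta)|a_k|\ge\pi|a_k| .
$$
This is the first inequality in \eqref{key}. The second holds because $|f_j|_\alpha\le K+K\eta\le2K$ for every $j$.

The first inequality in \eqref{key} gives (L1) for $n=1$, and (L2) for $n=2$ and $(v_1,v_2)=(0,1)$. Since $X(t_n)-\sum_{k<n}u_kX(t_k)$ has the form $\sum_kv_k\Delta_k$ with $v_n=1$, \eqref{key} gives (L3) with $C_n=\pi/(2K^2)$. Bounding the last maximum in \eqref{key} below by the average gives locally approximately independent increments, with $C_n=\pi/(2nK^2)$.
\end{proof}

\begin{remark}
The constant obtained in (L3) depends neither on $n$ nor on $\varepsilon$. The admissible diameter $\delta_n$ does depend on $n$, as the definition allows, so the theorem does not assert strong local nondeterminism.
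\end{remark}

\subsection{Regularity of the local time}

The next statement contains \cite[Theorem 3.5]{DS}, which is deduced there from local nondeterminism by citing \cite[Theorem 4.1]{Nolan}. In the Appendix we derive it from \eqref{key}. Lemmas~\ref{bounds} and~\ref{freeze} show that $X$ is continuous in probability, so we may work with a measurable version.

\begin{theorem}\label{loctime}
The rhmsp has a local time $L(t,x)$ that is jointly continuous on $[0,\infty)\times\R$. Almost surely, for every $0<\kappa<(1/\cH-1)/2$, it is $\kappa$-H\"older continuous in $x$, uniformly for $(t,x)$ in any compact set.
\end{theorem}

For a version of $X$ with continuous paths, the functions $L(t,\cdot)$, $t\le T$, vanish outside a common compact set. The H\"older bound then holds for all $x\in\R$.

\begin{remark}[Gaussian case]
The inequality $\alpha<2$ is never used. With $\alpha=\beta=2$, the same proofs apply to harmonizable multifractional Brownian motion.
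\end{remark}

\appendix
\section{Moments of the local time}

The argument here is Berman's moment method \cite{Berman}, adapted to stable processes in \cite{Nolan}. We include it for completeness. The positive constants $c$ and $C$ may depend on the fixed parameters and may change between occurrences.

\begin{lemma}\label{moments}
Let $0<\theta<(1/\cH-1)/2$ and $\rho=1-\cH(1+2\theta)$, so that $\rho\in(0,1)$. For every $m\ge1$ and every interval $I\subset[0,T]$ of length $|I|\le\delta_m$,
$$
\int_{I^m}\int_{\R^m}\Big|\E\exp\Big(i\sum_{j=1}^mu_jX(t_j)\Big)\Big|\prod_{j=1}^m(1+|u_j|)^\theta\,du\,dt\le C|I|^{m\rho}.
$$
\end{lemma}

\begin{proof}
By symmetry it suffices to integrate over $0<t_1<\dots<t_m$. Put $t_0=0$ and $d_j=t_j-t_{j-1}$. The substitution $v_j=u_j+\dots+u_m$ has Jacobian one, and
$$
\sum_ju_jX(t_j)=\sum_jv_j\Delta_j,\qquad
\prod_j(1+|u_j|)\le\prod_j(1+|v_j|)^2 .
$$
Since $d_j^{H(t_j)}\ge d_j^{\cH}/T$, inequality \eqref{key} gives $\lVert\sum_jv_j\Delta_j\rVert_\alpha^\alpha\ge c\sum_j|v_j|^\alpha d_j^{\alpha\cH}$. The inner integral is therefore at most
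$$
\prod_{j=1}^m\int_\R(1+|v|)^{2\theta}\exp\big(-c|v|^\alpha d_j^{\alpha\cH}\big)\,dv\le C\prod_{j=1}^md_j^{\rho-1}.
$$
Integrate successively in $t_m,\dots,t_1$. Each integration contributes at most $\int_0^{|I|}r^{\rho-1}dr=|I|^\rho/\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{loctime}]
Increasing $\kappa$ slightly, we may assume that $l<\kappa<l+1$ for an integer $l\ge0$. Choose $\theta\in(\kappa,l+1)$ with $\theta<(1/\cH-1)/2$, and let $\rho$ be as in Lemma~\ref{moments}. Take an even $m$ with $m\rho>1$ and $\theta-2/m>\kappa$. Fix $Q=[-R,R]$, and let $B$ be the closure of $C^\infty(Q)$ in the H\"older space $C^\kappa(Q)$; it is a separable Banach space. The Sobolev embedding $W^{\theta-1/m,m}(Q)\subset C^\kappa(Q)$ (apply \cite[Theorem 8.2]{DPV} to the $l$-th derivative) states that, for smooth $f$,
\begin{equation}\label{sobolev}
\norm{f}_B^m\le C\sum_{q=0}^l\int_Q|f^{(q)}(x)|^m\,dx
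+C\int_Q\int_Q\frac{|f^{(l)}(x)-f^{(l)}(y)|^m}{|x-y|^{(\theta-l)m}}\,dx\,dy .
\end{equation}

For a real even Schwartz function $\varphi$ and an interval $I\subset[0,T]$, define the real smooth function
$$
F_{\varphi,I}(x)=\frac1{2\pi}\int_I\int_\R\varphi(u)e^{iu(X(s)-x)}\,du\,ds .
$$
Substitute it in \eqref{sobolev}, write the $m$-th powers as multiple integrals, and take expectations. Since $|u|^q\le(1+|u|)^\theta$ for $q\le l$ and $|u|^l|e^{-iux}-e^{-iuy}|\le2|u|^\theta|x-y|^{\theta-l}$, we get
\begin{equation}\label{Bmoment}
\E\norm{F_{\varphi,I}}_B^m\le C\int_{I^m}\int_{\R^m}\Big|\E\exp\Big(i\sum_{j=1}^mu_jX(t_j)\Big)\Big|\prod_{j=1}^m|\varphi(u_j)|(1+|u_j|)^\theta\,du\,dt,
\end{equation}
with $C$ independent of $\varphi$ and $I$.

Let $\varphi_N(u)=e^{-u^2/N}$, and apply \eqref{Bmoment} to $\varphi_N-\varphi_{N'}$. By Lemma~\ref{moments} and dominated convergence, $(F_{\varphi_N,I})_{N\ge1}$ is a Cauchy sequence in $L^m(\Omega;B)$ when $|I|\le\delta_m$. Splitting $[0,t]$ into short intervals, we see that $F_{\varphi_N,[0,t]}$ has a limit $L(t,\cdot)$ in this space for each $t\le T$. The same two estimates, applied to $\varphi_N$, yield
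$$
\E\norm{L(t,\cdot)-L(s,\cdot)}_B^m\le C|t-s|^{m\rho},\qquad |t-s|\le\delta_m .
$$
As $m\rho>1$, Kolmogorov's continuity theorem provides a version for which $t\mapsto L(t,\cdot)$ is continuous from $[0,T]$ to $B$. This version is jointly continuous on $[0,T]\times Q$ and is $\kappa$-H\"older continuous in $x$, uniformly in $t$.

It remains to identify $L$. The function $F_{\varphi_N,[0,t]}$ is the convolution of the occupation measure of $X$ on $[0,t]$ with the centered Gaussian density of variance $2/N$. Passing to almost surely convergent subsequences, we obtain \eqref{occupation}, almost surely, for all rational $t\le T$ and all continuous $f$ supported in $Q$. By continuity it holds for all $t\le T$. A measure has at most one continuous density, so the versions constructed for countably many values of $T$, $R$ and $\kappa$ agree on their common domains. Letting $T,R\to\infty$ and $\kappa\uparrow(1/\cH-1)/2$ along sequences completes the proof.
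\end{proof}

\begin{thebibliography}{99}

\bibitem{ASX} A.~Ayache, N.-R.~Shieh, Y.~Xiao, Multiparameter multifractional Brownian motion: local nondeterminism and joint continuity of the local times, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 47 (2011), 1029--1054.

\bibitem{AX} A.~Ayache, Y.~Xiao, Harmonizable fractional stable fields: local nondeterminism and joint continuity of the local times, \emph{Stochastic Process. Appl.} 126 (2016), 171--185.

\bibitem{Berman} S.~M.~Berman, Local nondeterminism and local times of Gaussian processes, \emph{Indiana Univ. Math. J.} 23 (1973), 69--94.

\bibitem{BDG06} B.~Boufoussi, M.~Dozzi, R.~Guerbaz, On the local time of multifractional Brownian motion, \emph{Stochastics} 78 (2006), 33--49.

\bibitem{BDG08} B.~Boufoussi, M.~Dozzi, R.~Guerbaz, Path properties of a class of locally asymptotically self similar processes, \emph{Electron. J. Probab.} 13 (2008), paper no.~29.

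\bibitem{DPV} E.~Di Nezza, G.~Palatucci, E.~Valdinoci, Hitchhiker's guide to the fractional Sobolev spaces, \emph{Bull. Sci. Math.} 136 (2012), 521--573.

\bibitem{DS} M.~Dozzi, G.~Shevchenko, Real harmonizable multifractional stable process and its local properties, \emph{Stochastic Process. Appl.} 121 (2011), 1509--1523. Statement numbers refer to arXiv:1012.0503.

\bibitem{Nolan} J.~P.~Nolan, Local nondeterminism and local times for stable processes, \emph{Probab. Theory Related Fields} 82 (1989), 387--410.

\bibitem{NS} I.~Norros, E.~Saksman, Local independence of fractional Brownian motion, arXiv:0711.4809.

\bibitem{Pitt} L.~D.~Pitt, Local times for Gaussian vector fields, \emph{Indiana Univ. Math. J.} 27 (1978), 309--330.

\bibitem{ST} G.~Samorodnitsky, M.~S.~Taqqu, \emph{Stable Non-Gaussian Random Processes}, Chapman \& Hall, New York, 1994.

\end{thebibliography}

\end{document}
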